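\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{theo:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\id}{id}
\newcommand\Rb{\mathbb{R}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Spin state sum models and chord slides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the formula of Barrett and Tavares for the partition
function of a spin state sum model. A spanning tree turns the state sum of any
immersed triangulated surface into a chord diagram with weights in $\Zb_2$. This
is evaluated with a single move, the sliding of one chord along another. The genus
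and the parity of the spin structure are both read off from a Gauss sum that the
move preserves. Independence of the triangulation and of the immersion is a
consequence of the calculation.
\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give an elementary proof of the main theorem of
Barrett and Tavares \cite{BT}, which expresses the partition function of a spin
state sum model in terms of the genus of the surface and the parity of its spin
structure.

A two-dimensional state sum model assigns a number to a triangulated surface by
contracting the structure constants of a Frobenius algebra along the dual graph
\cite{FHK}. In a spin model the surface is immersed in $\Rb^3$, the dual graph is
projected to the plane, and a further linear map is inserted wherever two lines
cross. A curl in a line may then act non-trivially, and this allows the model to
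detect the spin structure induced by the immersion.

The proof in \cite{BT} (see also the thesis \cite{Tavares}) has a topological part
and an algebraic part. Pachner's theorem replaces the triangulation by a standard
one, and the Whitney--Graustein theorem does the same for the immersion. Each
handle of the standard surface contributes one of four elements of the algebra.
After a study of the projectors associated with the cylinder, these are reduced to
two central elements $\eta$ and $\chi$, and a chain of eighteen diagrams shows
that $\chi^2=\eta^2$. The related constructions of Novak and Runkel \cite{NR},
Runkel and Szegedy \cite{RS} and Turzillo \cite{Turzillo} also rest on invariance
under a set of moves connecting all decompositions of the surface. Once invariance
is known, the algebraic part can be traded for the classification of spin
surfaces, or of immersed surfaces \cite{Pinkall}, by the Arf invariant.

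The proof given here evaluates the given diagram directly. It does not use
Pachner's theorem, the Whitney--Graustein theorem, a Reidemeister theorem, the
classification of spin surfaces or the cylinder projectors. Apart from the
homology of a surface, the only result quoted is the existence of Johnson's
quadratic form \cite{Johnson}, which is needed to define the parity.

The method adapts a well-known argument. Sliding the chords of a chord diagram
until it becomes a `caravan' is a form of the classical proof of the
classification of surfaces. It is familiar in the theory of Vassiliev invariants,
as is the effect of a slide on the intersection matrix \cite{BG,Chmutov}.
Dumitrescu and Mulase \cite{DM} evaluate arbitrary graphs by induction in the case
of a commutative Frobenius algebra, and Loebl and Masbaum \cite{LM} obtain
quadratic forms from plane drawings of graphs. What is added here is the
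observation that, when the chords carry weights, one slide rule governs both the
state sum and the quadratic form.

The paper is arranged as follows. The models are defined in \S\ref{sec:models},
and the identities needed for calculating with crossings are derived in
\S\ref{sec:crossings}. Chord slides are the subject of \S\ref{sec:words}. They are
applied to surfaces in \S\ref{sec:surfaces}, giving the result of Barrett and
Tavares.

\begin{maintheorem}
For every spin state sum model $(C,B,R,\lambda)$, and every triangulation and
immersion in $\Rb^3$ of the closed oriented surface $\Sigma_g$ of genus $g$, with
induced spin structure $s$,
\[
Z(\Sigma_g,s)=
\begin{cases}
R\,\eps(\eta^g)&\text{if $s$ is even,}\\
R\,\eps(\chi\eta^{g-1})&\text{if $s$ is odd.}
\end{cases}
\]
In particular, $Z$ is determined by $g$ and the parity of $s$.
\end{maintheorem}

The extension to other symmetric monoidal categories is noted in \S\ref{sec:cat}.

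\section{Spin state sum models}\label{sec:models}

This section recalls the definitions of \cite{BT}, writing the pictorial axioms as
equations.

\subsection{Algebraic data}

Let $A$ be a finite-dimensional vector space over a field $k$. The data of a
planar model are a trilinear form $C$ on $A$, an element $B\in A\otimes A$ and a
non-zero number $R\in k$. They are non-degenerate: $C(\cdot,\cdot,a)=0$ only for
$a=0$, and $B$ has an inverse bilinear form $B^{-1}$. Writing $B=x\otimes\bar x$,
with the summation understood, the second condition means
\begin{equation}\label{eq:snake}
B^{-1}(a,x)\,\bar x=a=x\,B^{-1}(\bar x,a).
\end{equation}
The data are required to satisfy
\begin{equation}\label{eq:turn}
C(a,b,x)\,\bar x=x\,C(\bar x,a,b),
\end{equation}
and the common value is the product $ab=m(a\otimes b)$. Thus
$C(a,b,c)=B^{-1}(ab,c)=B^{-1}(a,bc)$. The remaining requirements are the equations
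for the two Pachner moves,
\[
(ab)c=a(bc),\qquad R\,(ax)(\bar xb)=ab.
\]
Put $e=R\,x\bar x$. The last equation gives $C(c,a,eb-b)=0$ for all $c$ and $a$,
so $eb=b$. Then $B^{-1}(ae,b)=B^{-1}(a,b)$, so $ae=a$. Hence $e$ is a unit,
written $1$, and with $\eps(a)=B^{-1}(a,1)$ one has
\begin{equation}\label{eq:special}
B^{-1}(a,b)=\eps(ab),\qquad C(a,b,c)=\eps(abc),\qquad m(B)=R^{-1}1.
\end{equation}

\begin{definition}\label{def:model}
A spin state sum model is a planar model together with a linear map
$\lambda\colon A\otimes A\to A\otimes A$, the crossing, such that, with
$\lambda_1=\lambda\otimes\id$ and $\lambda_2=\id\otimes\lambda$,
\begin{enumerate}
\item\label{ax:B} $(\id\otimes B^{-1})\lambda_1=(B^{-1}\otimes\id)\lambda_2$,
\item\label{ax:m} $\lambda(m\otimes\id)=(\id\otimes m)\lambda_1\lambda_2$,
\item\label{ax:II} $\lambda^2=\id$,
\item\label{ax:III} $\lambda_1\lambda_2\lambda_1=\lambda_2\lambda_1\lambda_2$,
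\item\label{ax:curl} $(B^{-1}\otimes\id)\lambda_2(B\otimes\id)
   =(\id\otimes B^{-1})\lambda_1(\id\otimes B)$.
\end{enumerate}
\end{definition}

The map in axiom \ref{ax:curl} is the curl $\varphi\colon A\to A$. For
$i\in\{0,1\}$ put $B^{(i)}=(\id\otimes\varphi^i)B$. The elements $\eta$ and $\chi$
are the diagrams for a handle with no curls and with a curl in each of its two
loops,
\[
\eta=\mu(B^{(0)}\otimes B^{(0)}),\qquad \chi=\mu(B^{(1)}\otimes B^{(1)}),
\]
where $\mu=m(m\otimes m)(\id\otimes\lambda\otimes\id)$.

\subsection{The partition function}

Let $\Sigma=\Sigma_g$ be a connected closed oriented surface, immersed in $\Rb^3$
and triangulated with $V$ vertices. Let $G$ be the dual graph and $K$ a regular
neighbourhood of $G$. The immersion of $K$ is moved by a regular homotopy until
its projection to $\Rb^2$ is an orientation-preserving immersion, generic on $G$.
The image of $G$ is called a diagram of $\Sigma$.

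A diagram $D$ is read from bottom to top. A minimum (cup) stands for $B$, a
maximum (cap) for $B^{-1}$ and a crossing for $\lambda$. A vertex with three legs
pointing down stands for $C$, and legs are bent upwards using cups, so a vertex
with one leg up is $m$. By \eqref{eq:snake} and \eqref{eq:turn}, a vertex can be
turned in the plane, dragging its legs with it, without changing the resulting
number $|D|$. The partition function is
\[
Z=R^V|D|.
\]
It will not be assumed that this is independent of the choice of $D$.

The induced spin structure $s$ assigns to a simple closed curve $\gamma$ the class
$s(\gamma)\in\pi_1(\mathrm{SO}(3))=\Zb_2$ of the loop of frames determined by the
tangent to $\gamma$ and the normal to $\Sigma$. This class is unchanged by regular
homotopy. By Johnson \cite{Johnson}, there is a function
$q\colon H_1(\Sigma,\Zb_2)\to\Zb_2$ with $q(\gamma)=s(\gamma)+1$ for all such
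curves and
\[
q(u+v)=q(u)+q(v)+u\cdot v,
\]
where $u\cdot v$ is the intersection form. Along $K$ the normal is never
horizontal, and so can be tilted to the vertical. Therefore
\begin{equation}\label{eq:degree}
q(\gamma)=\deg\gamma+1 \pmod 2\qquad\text{for }\gamma\subset K,
\end{equation}
with $\deg\gamma$ the number of turns made by the tangent to the projected curve.

The parity of $s$ is $P(s)=\prod_r(-1)^{q(u_r)q(v_r)}$ for a symplectic basis
$u_1,v_1,\dots,u_g,v_g$, and $s$ is called even if $P(s)=1$ and odd otherwise. For
any quadratic form $Q$ on a finite vector space over $\Zb_2$, let $\Gamma(Q)$ be
the average of $(-1)^Q$. This rational number, the normalised Gauss sum, is
multiplicative for orthogonal sums. On a plane with basis $u,v$ such that
$u\cdot v=1$, $Q(u)=i$ and $Q(v)=j$, it equals
\begin{equation}\label{eq:plane}
\tfrac14\bigl(1+(-1)^i+(-1)^j-(-1)^{i+j}\bigr)=\tfrac12(-1)^{ij}.
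\end{equation}
This gives the standard formula
\begin{equation}\label{eq:gauss}
\Gamma(q)=P(s)\,2^{-g}.
\end{equation}

\section{Diagrams with crossings}\label{sec:crossings}

This section shows that one can calculate with $\lambda$ as if it were the
ordinary exchange of tensor factors. The two lemmas are standard. The first is a
case of the coherence theorem for symmetric monoidal categories \cite{JS}, and the
second lists properties of the Nakayama automorphism in such a category (compare
\cite{BT,NR}). Proofs are included for completeness.

Call $m$, $B$ and $B^{-1}$ boxes. Every diagram, possibly with free inputs and
outputs, is a composite of boxes and crossings. Its wiring is the record of which
legs and free ends are joined to which. The left and right legs of a box are
distinguished, but the crossings are not recorded.

\begin{lemma}\label{lem:wiring}
Diagrams with the same wiring have the same value.
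\end{lemma}

\begin{proof}
Axioms \ref{ax:II} and \ref{ax:III} are the relations of the symmetric group, so a
composite of crossings depends only on its permutation. A line can also be passed
across any box, from either side by axiom \ref{ax:II}. For $m$ this is axiom
\ref{ax:m}, and for $B^{-1}$ it is axiom \ref{ax:B} composed with $\lambda_2$. For
$B$ it follows in the same way from
$\lambda_1(\id\otimes B)=\lambda_2(B\otimes\id)$, which is axiom \ref{ax:B} with
its two outer inputs bent upwards.

Moving each box to the far left puts the diagram in the form
$\rho_N(f_N\otimes\id)\cdots\rho_1(f_1\otimes\id)\rho_0$, with boxes $f_r$ and
permutations $\rho_r$. Permutations of the lines to the right of a box commute
with it, so the value depends only on the wiring and on the order of the boxes.
Two consecutive boxes that are not joined can be drawn side by side and so
exchanged. Any two orders compatible with the wiring are related by such
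exchanges.
\end{proof}

A diagram can therefore be specified by a formula, as in Penrose's abstract index
notation \cite{Penrose}. From now on $a,b,c$ name the input lines, in this order,
and each pair $x,\bar x$ or $y,\bar y$ names the left and right legs of a cup.
Every name occurs once in a formula, and the lines are brought into the written
order using $\lambda$. For example, $\eps(ba)$ means $B^{-1}\circ\lambda$, and
axiom \ref{ax:curl} reads
\begin{equation}\label{eq:curl}
\eps(xa)\,\bar x=\varphi(a)=x\,\eps(a\bar x).
\end{equation}
Substitution in a formula is composition of diagrams, so identities can be applied
inside larger formulas in the usual way. An identity $\eps(cu)=\eps(cv)$, with $c$
an input, implies $u=v$ by \eqref{eq:snake}.

It is convenient to allow $x,\bar x$ to name the legs of $B^{(i)}$. The pair is
then said to have weight $i\in\Zb_2$. The weight is $0$ unless stated otherwise.

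\begin{lemma}\label{lem:curl}
\begin{enumerate}[(i)]
\item\label{it:cap} $\eps(ab)=\eps(b\,\varphi(a))=\eps(\varphi(b)\,a)$.
\item\label{it:aut} $\varphi^2=\id$ and $\varphi(ab)=\varphi(a)\varphi(b)$.
\item\label{it:cup} Applying $\varphi$ to either member of a pair, or exchanging
the two members, adds $1$ to the weight.
\item\label{it:slide} If $x,\bar x$ has weight $i$, then
$ax\otimes\bar x=x\otimes\bar x\,\varphi^i(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:curl} and \eqref{eq:snake}, both
$\eps(b\,\varphi(a))=\eps(bx)\eps(a\bar x)$ and
$\eps(\varphi(b)\,a)=\eps(xb)\eps(\bar xa)$ equal $\eps(ab)$. This is
\eqref{it:cap}, and \eqref{it:aut} follows from
\begin{gather*}
\eps(ca)=\eps(\varphi(a)\,c)=\eps(c\,\varphi^2(a)),\\
\eps(c\,\varphi(ab))=\eps(abc)=\eps(bc\,\varphi(a))=\eps(c\,\varphi(a)\varphi(b)).
\end{gather*}
Using \eqref{eq:curl} and \eqref{eq:snake} again,
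\[
\varphi(x)\otimes\bar x=\eps(yx)\,\bar y\otimes\bar x=\bar y\otimes y
=x\otimes y\,\eps(\bar x\bar y)=x\otimes\varphi(\bar x).
\]
So the three operations in \eqref{it:cup} take $B^{(0)}$ to $B^{(1)}$ and, being
involutions, $B^{(1)}$ to $B^{(0)}$. Finally,
$ax\otimes\bar x=y\,\eps(\bar yax)\otimes\bar x=y\otimes\bar ya$ is
\eqref{it:slide} for weight $0$. Applying $\varphi$ to the second factor gives it
for weight $1$.
\end{proof}

\section{Chord slides}\label{sec:words}

The diagrams studied in this section consist of a number of cups whose legs are
all multiplied together.

\begin{definition}
A word $W$ is a row of $2n$ letters grouped into $n$ pairs, called chords, each
with a weight in $\Zb_2$. The earlier end of a chord $x$ is also written $x$, and
the later end $\bar x$. The value $[W]\in A$ is the product of the letters, read
as a formula in the sense of \S\ref{sec:crossings}.
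\end{definition}

Two chords are linked if their ends alternate. Put $x\cdot y=1$ if $x$ and $y$ are
linked, and $x\cdot y=0$ otherwise. On the vector space over $\Zb_2$ with the
chords as a basis, let $Q_W$ be the quadratic form that has this bilinear form and
takes each chord to its weight. Write $\Gamma(W)=\Gamma(Q_W)$. Both $[W]$ and
$\Gamma(W)$ are multiplicative when words are concatenated.

There are two basic types of word. The handle $H_{ij}$ is $xy\bar x\bar y$, with
$x$ of weight $i$ and $y$ of weight $j$. By definition $[H_{00}]=\eta$ and
$[H_{11}]=\chi$, and $\Gamma(H_{ij})=\frac12(-1)^{ij}$ by \eqref{eq:plane}. A word
$U$ is unlinked if no two of its chords are linked. Then $Q_U$ is linear, so
$\Gamma(U)=1$ if all the weights vanish and $\Gamma(U)=0$ otherwise.

\begin{definition}
Suppose an end $a$ of a chord $z$ stands immediately before one end of a different
chord $x$. The slide of $a$ along $x$ moves it to the position immediately after
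the other end of $x$,
\[
\cdots a\,x\,S\,\bar x\cdots\ \to\ \cdots x\,S\,\bar x\,a\cdots
\quad\text{or}\quad
\cdots x\,S\,a\,\bar x\cdots\ \to\ \cdots x\,a\,S\,\bar x\cdots,
\]
and changes the weight of $z$ to $Q_W(z+x)$. Here $S$ is any string of letters.
\end{definition}

\begin{lemma}\label{lem:slide}
A slide preserves $[W]$ and $\Gamma(W)$.
\end{lemma}

\begin{proof}
Let $i$ be the weight of $x$. Let $\delta$ be $1$ if the other end of $z$ lies in
$S$, and $0$ if not. In the first case $z\cdot x=\delta$, and by lemma
\ref{lem:curl}\eqref{it:slide} the letter $a$ can be moved at the cost of applying
$\varphi^i$ to it. In the second case $z\cdot x=\delta+1$ and the cost is
$\varphi^{i+1}$, because $\bar x,x$ is a pair of weight $i+1$. In both cases the
ends of $z$ change order exactly when $\delta=1$. By lemma
\ref{lem:curl}\eqref{it:cup}, the value is thus preserved if $i+z\cdot x$ is added
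to the weight of $z$, and this gives $Q_W(z+x)$.

The letter $a$ passes the letters of $S$, and either both ends of $x$ or neither.
So for each chord $w\ne z$, the number $z\cdot w$ changes by $x\cdot w$. The new
quadratic form is therefore $Q_W$ written in the basis with $z+x$ in place of $z$.
\end{proof}

\begin{lemma}\label{lem:handle}
If $W$ has linked chords $x,y$ of weights $i,j$, with $x$ starting first, then
slides take $W$ to a concatenation $H_{ij}W'$.
\end{lemma}

\begin{proof}
A string can be slid one letter at a time, starting with its last letter. Sliding
along $x$, $y$, $x$ and $y$ in turn gives
\begin{align*}
S_0\,x\,S_1\,y\,S_2\,\bar x\,S_3\,\bar y\,S_4
&\to x\,S_1\,y\,S_2\,\bar x\,S_0S_3\,\bar y\,S_4\\
&\to x\,S_1\,y\,S_0S_3S_2\,\bar x\,\bar y\,S_4\\
&\to x\,S_0S_3S_2S_1\,y\,\bar x\,\bar y\,S_4\\
&\to x\,y\,\bar x\,\bar y\,S_0S_3S_2S_1S_4.
\end{align*}
No end of $x$ or $y$ has been slid, so their weights are unchanged.
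\end{proof}

The relations between the handles can now be read off. The slides used correspond
to the usual changes of basis for quadratic forms over $\Zb_2$.

\begin{lemma}\label{lem:relations}
$[H_{01}]=[H_{10}]=\eta$, \ $\chi\eta=\eta\chi$ \ and \ $\chi^2=\eta^2$.
\end{lemma}

\begin{proof}
Sliding the first letter of $H_{ij}$ gives $H_{j,\,i+j+1}$. Thus
$H_{00}\to H_{01}\to H_{10}$, which proves the first statement.

Let $W$ be a word with four chords, two of which are linked and do not both have
weight $1$. By lemma \ref{lem:handle}, $[W]=\eta\,[W']$, where $W'$ has two chords
and $\Gamma(W')=2\Gamma(W)$. A word with two chords is either a handle or
unlinked. Hence $[W]=\eta^2$ if $\Gamma(W)=\frac14$, and $[W]=\eta\chi$ if
$\Gamma(W)=-\frac14$. Taking $W=H_{11}H_{00}$ gives $\chi\eta=\eta\chi$. For the
last relation, take $W$ to be the result of the slide
\[
H_{11}H_{11}=x\,y\,\bar x\,\bar y\,z\,w\,\bar z\,\bar w\ \to\
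x\,y\,\bar x\,z\,w\,\bar z\,\bar y\,\bar w.
\]
The chord $y$ now has weight $1+1=0$ and is still linked with $x$. Since
$\Gamma(W)=\frac14$, it follows that $\chi^2=[W]=\eta^2$.
\end{proof}

\section{Surfaces with spin structure}\label{sec:surfaces}

It remains to convert the diagram of a surface into a word.

\begin{lemma}\label{lem:tree}
For every diagram $D$ of $\Sigma_g$ there is a word $W$ with $V+2g-1$ chords such
that $|D|=\eps([W])$ and $\Gamma(W)=P(s)\,2^{-g}$.
\end{lemma}

\begin{proof}
Choose a spanning tree $T$ of $G$ and a root vertex. Turn the vertices so that the
root has three legs down, and every other vertex has two legs down and the leg
leading to the root up. By Euler's formula, $V+2g-1$ edges lie outside $T$, and
these are the chords. The left-to-right order of the lower legs at each vertex
orders their ends in a row. As the projection preserves orientation, this is also
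the order in which the ends occur around a disk neighbourhood $\Delta$ of $T$ in
$K$.

Follow each edge of $T$ towards the root, and each chord from its earlier end to
its later end. Let $t_e$ be the number of cups and caps of the edge $e$ that are
traversed from right to left. By lemma \ref{lem:wiring} the edges can be evaluated
separately. If $t_e=0$, then by \eqref{eq:snake} an edge of $T$ gives $\id$ and a
chord gives $B$. The tangent turns through a total angle of $0$ in the first case
and $\pi$ in the second. Reversing the direction of one cup or cap changes the
angle by $\pm2\pi$. By lemma \ref{lem:curl}\eqref{it:cap} and \eqref{it:cup}, it
also inserts one $\varphi$, which can be moved freely along the edge. So an edge
of $T$ gives $\varphi^{t_e}$ and turns through $2\pi t_e$, while a chord gives
$B^{(t_e)}$ and turns through $\pi+2\pi t_e$, the angles being taken modulo
$4\pi$.

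Since $\varphi$ is multiplicative, the maps $\varphi^{t_e}$ can be pushed down the
tree to the chords. What remains of the tree multiplies the ends in order and
applies $\eps$. Hence $|D|=\eps([W])$, where the weight of a chord $x$ is the sum
of the $t_e$, with multiplicity, along the closed path that runs from the root
down $T$, along $x$, and back up $T$.

Draw this path in $K$ as a simple closed curve $\gamma_x$, keeping its descending
and ascending parts side by side where they share an edge. It is closed at the
root by a cap traversed from right to left, which adds a turn of $\pi$. Summing
the angles shows that $\deg\gamma_x$ is one more than the weight of $x$, modulo
$2$. By \eqref{eq:degree}, the weight of $x$ is $q(\gamma_x)$.

Each curve $\gamma_x$ crosses $\Delta$ in a single arc, and different curves meet
only in $\Delta$, so $\gamma_x\cdot\gamma_y=x\cdot y$. Thus $Q_W$ is the pull-back
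of $q$ by the linear map $x\mapsto\gamma_x$. This map is onto $H_1(\Sigma,\Zb_2)$,
because the curves span the homology of $K$ and $\Sigma$ is obtained from $K$ by
attaching disks. Its fibres all have the same size, so $\Gamma(W)=\Gamma(q)$,
which is given by \eqref{eq:gauss}.
\end{proof}

The main result follows by removing the handles from this word.

\begin{theorem}\label{theo:main}
For every spin state sum model $(C,B,R,\lambda)$, and every triangulation and
immersion in $\Rb^3$ of the closed oriented surface $\Sigma_g$ of genus $g$, with
induced spin structure $s$,
\[
Z(\Sigma_g,s)=
\begin{cases}
R\,\eps(\eta^g)&\text{if $s$ is even,}\\
R\,\eps(\chi\eta^{g-1})&\text{if $s$ is odd.}
\end{cases}
\]
In particular, $Z$ is determined by $g$ and the parity of $s$.
\end{theorem}

\begin{proof}
Let $W$ be the word of lemma \ref{lem:tree}. Repeated use of lemma
\ref{lem:handle} takes it to a row of $h$ handles followed by an unlinked word
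$U$. If $l$ of the handles are $H_{11}$, then lemma \ref{lem:slide} gives
\[
P(s)\,2^{-g}=\Gamma(W)=(-1)^l\,2^{-h}\,\Gamma(U).
\]
Since $\Gamma(U)$ is $0$ or $1$, this one equation shows that $h=g$, that
$(-1)^l=P(s)$, and that all the weights in $U$ vanish.

In particular $U$ has $V-1$ chords. A non-empty unlinked word has a chord with
adjacent ends, and this can be removed for a factor $m(B)=R^{-1}1$. Therefore
$[U]=R^{1-V}1$. By lemma \ref{lem:relations},
\[
Z=R^V\eps([W])=R\,\eps(\chi^l\eta^{g-l}),
\]
and $l$ can be reduced modulo $2$.
\end{proof}

\begin{example}
The Gauss sum is itself the value of a word in a particular model. Take
$A=\Rb\oplus\Rb\theta$ with $\theta^2=1$, $\eps(1)=2$, $\eps(\theta)=0$, $R=1$ and
$\lambda(\theta^i\otimes\theta^j)=(-1)^{ij}\,\theta^j\otimes\theta^i$. Then
$B^{(i)}=\frac12\bigl(1\otimes1+(-1)^i\,\theta\otimes\theta\bigr)$. A term in the
expansion of $[W]$ is a choice of the set $u$ of chords that carry $\theta$, and
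its sign is $(-1)^{Q_W(u)}$. So $[W]=\Gamma(W)\,1$ and $Z=P(s)\,2^{1-g}$, which is
the known partition function for this Clifford algebra \cite{GK,RS}.
\end{example}

\section{Categorical generalisations}\label{sec:cat}

After equation \eqref{eq:special}, the proof uses only composites and tensor
products of the structure maps. The number $\Gamma(W)$ is attached to the word and
is never mapped into $k$, so the characteristic of the field plays no part. For
the same reasons, the proof applies to a Frobenius algebra in any symmetric
monoidal category, with $\lambda$ the symmetry, provided that the two curls agree
and $R\,m(B)=1$ for an invertible scalar $R$. For $R=1$ these are the conditions
used by Novak and Runkel \cite{NR}. Theorem \ref{theo:main} is then an equation
between endomorphisms of the unit object.

\end{document}
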